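# Stable States of Perturbed Markov Chains below the Sorting Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz and Le Roux showed that if any two products of the transition maps of a perturbed Markov chain are comparable for big $O$, then stable states exist and can be found in time $O(n^3)$, where $n$ is the number of states. Under the same assumption and with the same elementary operations, we find them in time $O(n^2)$, which is optimal. If only $m$ transitions are possible, we find them in time $O((m+n)\sqrt{\log n}\,(\log\log n)^{1/4})$. The same method computes minimum arborescences with real costs, and on sparse digraphs it beats the $O(m+n\log n)$ bound of Gabow, Galil, Spencer, and Tarjan (1986). We do not reach linear time, but any further gain on sparse chains would also improve the best known bound for a basic shortest-path problem. Without the comparability assumption, we show that stability is coNP-hard.

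## 1 Introduction

Since the work of Freidlin and Wentzell [8] and Young [20], the long-run behavior of a Markov chain under small noise has been studied through optimal spanning trees. In game theory and learning, the main question is which states keep a positive weight as the noise disappears. We use the general setting of Betz and Le Roux [1].

**Definition 1 (Perturbations and stability).** Let $I$ be a set of positive reals that accumulates at $0$. A *perturbation* is a family $(p_\epsilon)_{\epsilon\in I}$ of stochastic matrices on a finite set $S$. A state $x$ is *stable* if stationary distributions $\mu_\epsilon$ of the $p_\epsilon$ can be chosen so that $\liminf_{\epsilon\to0}\mu_\epsilon(x)>0$. An *arc* is a pair $e=(x,y)$ with $x\ne y$ whose map $p(e):\epsilon\mapsto p_\epsilon(x,y)$ is not identically zero near $0$.

The maps may be discontinuous and may have zeros, so the transition graph may depend on $\epsilon$. In many models each state has few successors, which makes the number of arcs as relevant as the number of states. Throughout, let
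$$\beta(n):=\sqrt{\log n}\,(\log\log n)^{1/4}.$$

**Theorem 2.** Let a perturbation have $n$ states and $m$ arcs. Assume that any two products $f,g$ of arc maps satisfy $f\in O(g)$ or $g\in O(f)$. Then the set of stable states can be computed deterministically in time
$$O\big(\min\{\,n^2,\ (m+n)\,\beta(n)\,\}\big).$$

The method also applies to the underlying optimization problem.

**Theorem 3.** Consider a digraph with $n$ vertices, $m$ arcs with real costs, and a root that every vertex can reach. A minimum-cost spanning tree directed towards the root can be computed deterministically in time $O(m\,\beta(n))$, using only additions and comparisons of costs.

### 1.1 Related works and comparisons

In 1993 Young [20] characterized the stable states of irreducible perturbations with maps of order $\epsilon^\alpha$. They are the roots of the cheapest directed spanning trees, also called arborescences. Edmonds' algorithm [6] finds such a tree. Tarjan [18] implemented it in $O(\min\{n^2,m\log n\})$, and Gabow, Galil, Spencer, and Tarjan [9] in $O(m+n\log n)$. Better bounds are known for integer costs [14] but, to our knowledge, not for real costs. Branching duality and cycle contraction have also been applied directly to stability and metastability [10, 15].

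In 2015 Betz and Le Roux [1] introduced the assumption of Theorem 2, proved that it yields stable states, and computed them in $O(n^3)$. For Young's maps, Edmonds' contractions can be shared between all roots. We therefore take $O(m+n\log n)$, and not $O(n^3)$, as the bound to beat.

In 2025 Duan, Mao, Mao, Shu, and Yin [4] removed the $n\log n$ term from directed shortest paths. On sparse digraphs their bound was lowered to $O(n\sqrt{\log n\log\log n})$ by Duan, Mao, Shu, and Yin [5], and to $O(n\beta(n))$ by Grishin and Zabokritskiy [12]. Lovász [13] and Fischer and Oshman [7] compute arborescences from shortest paths. They use $O(\log n)$ rounds of computation on the whole graph, and this factor exceeds the gain. We go beyond these works in three ways.

1. We use the contraction of [7, 13], but pay for each search with the arcs that it eliminates. All rounds together then cost as much as one shortest-path computation.
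2. This needs a search whose time is proportional to its output, over any totally ordered monoid. We obtain it by adapting the recursion of [4, 5], together with the nested searches and tabulated walks of [12] and the drafts cited there. Those ideas are theirs. We prove the version that we need in full.
3. Maps with zeros cannot be cancelled, so the classical algorithms do not apply to them directly. We handle all the transition graphs of a perturbation in one run. This is the only respect in which the $O(n^2)$ bound goes beyond [18].

Section 1.2 fixes notations and Section 1.3 orders the quotients of maps. Section 2 gives a procedure that finds the stable states, and Section 3 makes it fast. Section 4 discusses arborescences, optimality, and the assumption. All proofs are in the appendix.

### 1.2 Notations

- We write $f\precsim g$ for $f\in O(g)$ as $\epsilon\to0$, and $f\cong g$ if also $g\precsim f$. We freely replace $I$ by its intersection with a neighborhood of $0$.
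- The arc $(x,y)$ has *tail* $x$ and *head* $y$. A *closed class* of a digraph is a strongly connected component that no arc leaves.
- The input is the list of arcs with their maps. Indices are stored in words of $O(\log n)$ bits.
- As in [1], multiplication, $\precsim$, and ordered division $\div$ cost one step. We use $\div$ only to compare supports. Indeed $0\div g$ is a positive constant on the zeros of $g$ and vanishes elsewhere, so $\operatorname{supp}f\subseteq\operatorname{supp}g$ near $0$ iff $0\div g\precsim 0\div f$.

### 1.3 Towards a total order on quotients

We make the following assumption everywhere except in Section 4.3.

**Assumption 4.** The products of arc maps are totally preordered by $\precsim$.

Near $0$ the supports of the arc maps are then nested. Together with $\emptyset$ and $I$ they form a chain
$$\emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_l=I,$$
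where every *layer* $L_j:=D_j\setminus D_{j-1}$ accumulates at $0$. The algorithm compares these sets but never sorts them.

**Definition 5 (Values).** For $j\geq1$ let $\Gamma_j$ be the group of the maps $f/g$ on $D_j$, up to $\cong$, where $f$ and $g$ are products of arc maps that are positive on $D_j$. It is totally ordered by $\precsim$. Let $\Gamma_0$ be a trivial group, whose element is written $0$.

A *value* $\phi$ of *level* $\lambda(\phi)=j$ is an element of $\Gamma_j$. Values are multiplied on their common domain. We identify $\phi$ with the word $(\phi|_{D_1},\dots,\phi|_{D_j})$ and order values lexicographically by $\le$, a proper prefix being smaller.

We regard $p(e)$ as a value on its support, and $1$ as a value of level $l$. Thus $p(e)\le1$.

Once a layer $L_j$ is fixed, objects of level at least $j$ are called *high* and the others *low*. We write $\precsim_j$ and $\cong_j$ for comparisons on $L_j$.

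**Lemma 6.**

1. If $\phi\le\psi$ then $\phi\chi\le\psi\chi$.
2. If $\phi\le\psi$ are high, then $\phi\precsim\psi$ on $D_j$, and so $\phi\precsim_j\psi$.
3. If $\phi$ and $\psi$ are high and the arc $e$ is low, then $\phi\,p(e)<\psi$.
4. Products, inverses, restrictions, and comparisons of values or of their levels take $O(1)$ steps.

## 2 Identification of the stable states

For $\epsilon\in L_j$ the transition graph is the digraph $G_j$ of the high arcs. Call $x$ *$j$-stable* if it lies in a closed class of $G_j$ whose stationary distribution $\mu$ satisfies $\mu(x)\cong_j1$. The stationary distributions of a chain are the mixtures of those of its closed classes. Hence a state is stable iff it is $j$-stable for every $j$.

We recognize $\mu$ through a condition known as max-balancing [17].

**Lemma 7.** Let $C$ be a closed class of $G_j$, and let $u(x)$ be a high value for each $x\in C$. Give each high arc $e=(x,y)$ in $C$ the flow $u(x)p(e)$. Assume that each such arc lies on a closed walk of $G_j$ whose flows are all $\succsim_j$ its own. Then $x\in C$ is $j$-stable iff $u(y)\precsim_j u(x)$ for all $y\in C$.

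### 2.1 Blocks and basins

We add a dummy vertex $\bot$ and, for every state $x$, an arc $(x,\bot)$ of value $0$.

**Definition 8 (Configuration).** A configuration partitions $S$ into *blocks*. Each block $X$ has a level $\lambda(X)$ and *weights* $h(x)\in\Gamma_{\lambda(X)}$ for $x\in X$. Every arc is *live* or *dead*. The *key* of $e=(x,y)$ is $\kappa(e):=h(x)p(e)$. A block is either a *root*, that is, a singleton of level $l$ and weight $1$, or it has a *pointer*. We require the following, for every layer $j$.

- **(C1)** Live arcs have key at most $1$. Dead arcs have both ends in one block. The pointer of $X$ is a live arc leaving $X$ whose key is the unit of $\Gamma_{\lambda(X)}$. The pointers form no cycle of blocks.
- **(C2)** A high block is strongly connected by its high arcs of key $\succsim_j1$. Each of its dead high arcs lies on a closed walk of high arcs of the block, whose keys are all $\succsim_j$ its own.
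- **(C3)** A closed class of $G_j$ that meets a low block is contained in it.

The *basin* of a root consists of the root and the blocks whose pointers lead to it. The basin of $\bot$ is defined likewise.

In the *initial configuration* every state is a root and every arc is live.

### 2.2 Ball collapse

Fix a root $\{a\}$. A *route* is a sequence of live arcs with tails in the basin of $\{a\}$. It starts at $a$, and each further arc starts in the block where the previous one ends. Its value is the product of its keys. Let $v(e)$ be the largest value of a route ending with $e$, or $-\infty$ if there is none.

An *exit* is an arc leaving the basin, for instance $(a,\bot)$. Let $R$ be the largest $v(e)$ over the exits. The next transformation merges everything that is easier to reach than an exit.

**Definition 9 (Ball collapse).** Choose an exit $e^*$ with $v(e^*)=R$, and a set $F$ of non-exit arcs such that:

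- $\{e: v(e)>R\}\subseteq F\subseteq\{e: v(e)\ge R\}$;
- every arc of $F\cup\{e^*\}$ ends an optimal route whose other arcs are in $F$.

The *ball* $\mathcal B$ is the least set of blocks that contains $\{a\}$ and the blocks of the heads of $F$, and is closed under following pointers. Let $d(\{a\}):=1$. For any other $Y\in\mathcal B$, let $d(Y)$ be the maximum of $R$ and of the $v(e)$ for $e\in F$ with head in $Y$.

The *collapse at $a$* merges $\mathcal B$ into one block $Z$ with pointer $e^*$, and makes the arcs of $F$ dead. The level of $Z$ is the least level of $R$, of the blocks $Y\in\mathcal B$, and of the $d(Y)$. Let $\rho$ be the restriction of $R^{-1}$ to this level. The new weight of $x\in Y\in\mathcal B$ is $\rho\,d(Y)h(x)$.

The freedom in $F$ concerns only ties. Section 3.2 uses it to pay for the search.

**Observation 10.** Let $Y\in\mathcal B$.

1. Every route ending in $Y$ has value at most $d(Y)$.
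2. The arcs of $F\cup\{e^*\}$ have their tails in the ball. If such an arc $e$ has its tail in $Y$, then $v(e)=d(Y)\kappa(e)$.
3. Every live arc $e\notin F$ with tail in $Y$ satisfies $d(Y)\kappa(e)\le R$.

### 2.3 Candidates and stable states

For a block $X$ let $\eta(X):=\max_{x\in X}h(x)$. During a collapse let
$$w(X):=d(X)\eta(X),\qquad w^*:=\max_{X\in\mathcal B}w(X),$$
so that $\eta(Z)=\rho w^*$.

**Definition 11 (Candidates and test).** A state $x$ in a block $X$ is *$j$-good* if either $X$ is high and $h(x)\cong_j\eta(X)$, or $X$ is low and $x$ is $j$-stable. It is a *candidate* if it is $j$-good for all $j$.

A block $X\in\mathcal B$ *passes the test* if

1. $\lambda(X)\le\lambda(d(X))$;
2. $\lambda(X)\le\lambda(Y)$ for every $Y\in\mathcal B$ with $\lambda(Y)<\lambda(d(Y))$;
3. $w(X)$ is a prefix of $w^*$, possibly equal to it.

Initially all states are candidates. All blocks of a ball can be tested in $O(|\mathcal B|)$ steps altogether.

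**Proposition 12.** A collapse yields a configuration. The candidates of the new block are the former candidates of the blocks that pass the test.

**Corollary 13.** From the initial configuration, collapse once at every state, in any order. The stable states are then exactly the candidates in the blocks of level $0$.

For example, let $J$ and $I\setminus J$ accumulate at $0$, and let $p(x,y)=\frac12\mathbf 1_J$ and $p(y,x)=\frac12$. Collapse at $y$ and then at $x$. In the second collapse $\{y\}$ has level $2$ whereas $d(\{y\})$ has level $1$, so only $x$ remains a candidate. Indeed $y$ is transient outside $J$.

## 3 Local and quick algorithm

Running Dijkstra's algorithm in each collapse would sort the values $d(Y)$. Running a fast shortest-path algorithm on the whole basin would revisit the same arcs in many collapses. Section 3.1 provides a search with neither defect, and Section 3.2 applies it.

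We use three known data structures.

- **(D1)** One can meld $r$ non-empty leftist heaps with $N$ nodes in total in time $O(r+r\log(N/r))$. A meld walks down from the roots and changes only links incident to the visited nodes [3; 19, Ch. 3].
- **(D2)** On a partition of $n$ elements, $q$ finds mixed with at most $n-1$ unions take time $O(q+n\log\log n)$ [19, Ch. 2].
- **(D3)** There is a comparison-based priority queue with $O(1)$ amortized time for insertion and for reading the best key, which extracts the $M$ best of its $N\geq M$ entries in amortized time $O(M+M\log(N/M))$ [16].

### 3.1 Local searches

Let $H$ be a digraph of out-degree at most $3$. Its arcs have weights at most $1$ in a totally ordered commutative monoid, with multiplication monotone as in Lemma 6.1.

**Definition 14 (Search).** An *offer* is a value attached to a vertex, called its head. For a set $\mathcal O$ of offers, $v_{\mathcal O}(x)$ is the largest product of an offer and the weight of a path from its head to $x$, or $-\infty$ if there is none. Let $b$ be a lower bound on the offers, possibly $-\infty$. Let $V(\mathcal O,b)$ consist of the heads and of the $x$ with $v_{\mathcal O}(x)>b$.

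A *segment* is a set $U\subseteq V(\mathcal O,b)$ such that

- $v_{\mathcal O}(x)\ge v_{\mathcal O}(y)$ for all $x\in U$ and $y\notin U$;
- every $x\in U$ has an optimal path inside $U$.

A *search with budget $T$*, a power of two, returns a segment $U$ with its values. It must satisfy $|U|\le3T$, and $U=V(\mathcal O,b)$ whenever $|U|<T$. The search is *complete* if $|U|<T$, and *full* otherwise.

The following lemma turns small searches into large ones. Its algorithm is in Appendix A.

**Lemma 15.** Let $g,k$ be positive integers and $t:=gk\ge10$. Assume that single-offer searches with budget at most $2k$ take time $O(g|U|)$, also when some vertices are deleted or turned into sinks. Then, in the same generality, single-offer searches with any budget $T$ can be done in time
$$O\Big(\Big(t+\frac{g\log T}{t}\Big)|U|\Big).$$

We apply it twice, starting from a table-driven search.

**Proposition 16.** After $O(n)$ preprocessing independent of $H$, a single-offer search with budget $T\le n^{O(1)}$ takes time $O(\beta(n)|U|)$.

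### 3.2 The algorithm

Each block keeps its live arcs in a heap, with the largest key on top. The searches run on the heaps themselves: from a heap node $e$, they may move to a child of $e$, or to the top of the heap of the block where $e$ ends. So a large block is entered without reading all its arcs.

> **Algorithm 1.** Start from the initial configuration. While roots remain, perform a *round*: for each root $\{a\}$ in turn, unless its basin has grown during this round, do the following.
>
> 1. Search from the top of the heap of $\{a\}$, with budgets $1,2,4,\dots$, until the result contains an exit.
> 2. Let $e^*$ be the best exit found and $R$ its value. Let $F$ consist of the non-exit arcs of value at least $R$ in the last two results.
> 3. Collapse at $a$. Remove $F$ from the heaps of the ball, rescale the remaining subheaps, and meld them.
> 4. Concatenate the candidate lists of the blocks that pass the test.
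>
> Return the candidates of the blocks of level $0$.

Step 2 kills enough arcs to pay for Step 1. The rounds keep the melding cheap.

**Proposition 17.**

1. Algorithm 1 performs valid collapses and runs in time $O((m+n)\beta(n))$.
2. With a matrix in place of the heaps, the $n$ collapses and their tests can be done in time $O(n^2)$.

Theorem 2 follows from Corollary 13 and Proposition 17.

## 4 Discussion

We first return to arborescences, and then examine how far Theorem 2 could be strengthened.

### 4.1 Minimum arborescences

With real costs the values form a single group, and a collapse becomes the contraction of [7, 13]. Undoing the collapses then yields an optimal tree, which gives Theorem 3. This improves on [9] whenever $m=o(n\log n/\beta(n))$, and in particular for $m=O(n)$. The gain is asymptotic, and we do not claim that it is practical.

### 4.2 Is the algorithm optimal?

In terms of $n$ alone, it is.

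**Observation 18.** Computing the stable states may require reading all $n(n-1)$ arc maps.

For sparse chains the ideal bound is $O(m+n)$. We neither prove nor refute it. The following reduction shows what stands in the way.

**Observation 19.** Deciding whether $\operatorname{dist}(s,y)\le\theta$ in a digraph with non-negative real lengths reduces in linear time to deciding stability for an irreducible perturbation with maps $c\epsilon^\alpha$.

For $m=O(n)$, the best bound that we know for this distance problem is $O(n\beta(n))$ [12]. Theorem 2 matches it.

### 4.3 Dropping the assumption

Without Assumption 4, Betz and Le Roux decide stability at an exponential cost. Unless P = NP, comparing products cannot suffice to do so in polynomial time.

**Proposition 20.** Without Assumption 4, deciding stability is coNP-hard. This holds even for irreducible perturbations whose maps are monomials in finitely many parameters, with $\precsim$ given by componentwise comparison of the exponents.

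## A The Recursive Search

Algorithm 2 adapts the bounded recursion of [5], with the parameters of Lemma 15. Each call deletes from $H$ the vertices that it returns. They are restored after the outermost call. Every recursive call receives at most $T/t^2$ offers, all with undeleted heads.

> **Algorithm 2.** $\mathrm{Search}(\mathcal O,b,T)$.
>
> **0. Base case.** If $T\le4^t$, run Dijkstra's algorithm from $\mathcal O$, ignoring extensions of value at most $b$. Stop after $T$ vertices or when the queue is empty. Delete and return the vertices found.
>
> **1. Probing.** Start with no marked vertex, and consider the offers $o$ in turn. If the head of $o$ is marked, *keep* $o$. Otherwise treat the marked vertices as sinks and run the assumed small searches from $o$, with bound $b$ and budgets $1,2,4,\dots$. They leave $H$ unchanged. Stop at the first result $P$ to which one of these cases applies.
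>
> - If $P$ contains a marked vertex or $|P|\ge k$, *keep* $o$ and mark $P$.
> - Otherwise, if the search was complete, *drop* $o$ and *record* the values found on $P$.
>
> **2. Grouping.** Take a spanning forest of the undirected graph induced on the marked vertices. List the kept offers in the order in which a depth-first traversal first meets their heads. Cut the list into *groups* of $k$ offers, the last one possibly smaller. Put the groups in a priority queue $Q$, keyed by their best offers. Erase the marks.
>
> **3. Recursion.** Let $U:=\emptyset$, $T':=T/2^t$, and $M:=\lfloor T'/(kt^2)\rfloor$. While $Q\neq\emptyset$ and $|U|<T$:
>
> - Extract the $M$ best entries, or all if there are fewer. Let $b'$ be the best remaining key, or $b$ if there is none.
> - Let $\mathcal O'$ be the extracted offers with value at least $b'$ and undeleted head. Let $U':=\mathrm{Search}(\mathcal O',b',T')$, and add $U'$ to $U$.
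> - Remove the offers with deleted heads from the extracted entries. Reinsert the entries that remain non-empty.
> - For each arc from $U'$ to an undeleted vertex, multiply the value of its tail by its weight. If this offer exceeds $b$, insert it as a *singleton* entry.
>
> **4. Completion.** Let $\theta:=b$ if $|U|<T$, and otherwise let $\theta$ be the least value in $U$. Add to $U$, and delete, every vertex with a record at least $\theta$. Give each vertex of $U$ the best of its computed and recorded values, and return $U$.

In Step 3 we have $T'>2^t\ge t^3$, so $M\ge1$. Also $|\mathcal O'|\le kM\le T'/t^2$, as required.

## B Proofs and Lemmas

**Proof of Lemma 6.**

1. Multiplying by $\chi$ truncates both words to length at most $\lambda(\chi)$, and then multiplies them letter by letter in ordered groups. Both operations preserve $\le$.
2. Restriction is monotone. So if $\psi$ were strictly below $\phi$ on $D_j$, it would be smaller at the first letter where they differ.
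3. This is clear for dummy arcs. Otherwise write $\phi=f/g$ and $\psi=f'/g'$. On $L_j$ the product $fg'p(e)$ vanishes and $f'g$ does not. Assumption 4 thus forces $fg'p(e)\precsim f'g$. So $\phi p(e)\precsim\psi$ on their common domain, and $\phi p(e)$ has the smaller level.
4. Represent a non-zero value by a numerator, a denominator, and a product whose support is its domain. To compare two values on their common domain, cross-multiply and multiply both sides by the two support witnesses. Break ties by comparing supports. The other operations are immediate. ∎

**Proof of Lemma 7.** Fix representatives of the $u(x)$. There is a constant $c$ such that, for all small $\epsilon\in L_j$ and all non-empty $A\subsetneq C$, the total flows into and out of $A$ satisfy
$$\mathrm{in}(A)\le c\cdot\mathrm{out}(A).$$
Indeed, the closed walk of each arc entering $A$ also leaves $A$.

Fix such an $\epsilon$, and sort the ratios $\mu(x)/u(x)$ as $r_1\ge r_2\ge\cdots$. Let $A$ consist of the first $i<|C|$ states. Stationarity across this cut gives
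$$r_i\,\mathrm{out}(A)\le r_{i+1}\,\mathrm{in}(A)\le c\,r_{i+1}\,\mathrm{out}(A).$$
Since $\mathrm{out}(A)>0$, all ratios agree within a constant factor. Hence $\mu(x)\cong_j u(x)/\sum_y u(y)$. ∎

**Proof of Observation 10.**

1. Such a route has value at most $R$ or ends with an arc of $F$. For $Y=\{a\}$, note that all routes have value at most $1$.
2. The optimal route of Definition 9 shows that the tail block is $\{a\}$ or contains the head of an arc of $F$. So $d(Y)$ is the value of a route ending in $Y$, possibly the empty one. Conclude by item 1 and monotonicity.
3. If $d(Y)=R$, use $\kappa(e)\le1$. Otherwise $d(Y)$ is the value of a route ending in $Y$, so $d(Y)\kappa(e)\le v(e)\le R$. ∎

In a collapse, define the *flow* of an arc $e$ with tail in $Y\in\mathcal B$ as $d(Y)\kappa(e)$. The new keys are the flows multiplied by $\rho$. The next lemma supplies the closed walks needed in (C2) and in Lemma 7.

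**Lemma 21.** Fix a layer $j$. Let $\mathcal C\subseteq\mathcal B$ contain $\{a\}$ and be closed under pointers. Assume that $Y$ and $d(Y)$ are high for all $Y\in\mathcal C$. Let $e\in F$ have high $v(e)$, and assume that its optimal route in $F$ visits only blocks of $\mathcal C$. Then $e$ lies on a closed walk of high arcs in $\bigcup\mathcal C$ whose flows are all $\succsim_j v(e)$, which is the flow of $e$.

**Proof.** Follow the optimal route, and then follow pointers back to $a$. Each arc $e'$ of the route is high and has flow $v(e')\ge v(e)$. Each block $Y$ on the route has $d(Y)\ge v(e)$.

A pointer from $Y$ to $Y'$ has flow $\cong_j d(Y)$. Moreover $d(Y')\succsim_j d(Y)$. This is clear if $d(Y)=R$, and otherwise it follows by extending a route of value $d(Y)$ with the pointer.

So every visited block satisfies $d(Y)\succsim_jv(e)$. By (C2) it can be crossed along high arcs of flow $\succsim_jd(Y)$. ∎

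**Proof of Proposition 12.** By Observation 10, the arcs of $F$ lie inside $Z$. The other live arcs with tail in $Z$ get keys at most $\rho R$, with equality for $e^*$. Since $\rho R$ is the unit of level $\lambda(Z)$ and $e^*$ leaves the basin, (C1) holds.

Fix a layer $j$, and consider the following condition on $X\in\mathcal B$.

> $(T_j)$ If $X$ is high, then $d(X)$ is high, and every $Y\in\mathcal B$ with high $d(Y)$ is high and satisfies $w(Y)\precsim_jw(X)$.

We prove (C2), (C3), and the following claim.

> $(*)$ A state of $X\in\mathcal B$ is $j$-good after the collapse iff it was $j$-good before and $X$ satisfies $(T_j)$.

If $X$ is low then so is $Z$, and $(*)$ is trivial.

Call a route high if its value is. This means that its arcs and the blocks of their tails are high. By (C2), a high route extends to a walk of $G_j$ from $a$. Note also that the pointer of a high block is a high arc.

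*Case 1: $Z$ is high.* Then $R$, all $Y\in\mathcal B$, and all $d(Y)$ are high. Every $e\in F$ is high, since otherwise Observation 10.2 and Lemma 6.3 would give $v(e)<R$.

The arcs of $F$, the pointers of the ball, and the connecting arcs given by (C2) all have flow $\succsim_jR$. Together they strongly connect $Z$. The arcs of $F$ get their closed walks from Lemma 21 with $\mathcal C=\mathcal B$. The older dead arcs keep theirs, because each block is rescaled uniformly. This proves (C2).

The weight $\rho d(X)h(x)$ is maximal on $L_j$ iff $h(x)\cong_j\eta(X)$ and $w(X)$ is maximal on $L_j$. This is $(*)$.

*Case 2: $Z$ is low, and no high route ends with an exit or in a low block.* Let $\mathcal C$ consist of $\{a\}$ and the blocks where high routes end. These blocks are high and lie in the basin. No high arc leaves $C:=\bigcup\mathcal C$, and the pointers lead back to $a$. So $C$ is a closed class of $G_j$.

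In a low route, the first low key belongs to a low arc with tail in a high block. By Lemma 6.3, low routes are therefore below all high values, and so is $R$. It follows that
$$\mathcal C=\{Y\in\mathcal B: d(Y)\text{ is high}\},$$
and that every live high arc $e$ in $C$ belongs to $F$ and has high $v(e)$.

By Lemma 21 and (C2), Lemma 7 applies to $C$ with $u(x):=d(X)h(x)$ for $x\in X$. This gives $(*)$ for $X\in\mathcal C$.

Let $X$ be another high block of the ball. It violates $(T_j)$, because $d(X)$ is low. Following pointers, its states reach $C$ or a low block in $G_j$. By (C3) they lie in no closed class. This completes $(*)$ and proves (C3) for $Z$.

*Case 3: $Z$ is low, and some high route ends with an exit or in a low block.* Let $\sigma$ be the best value of such a route. Every low route has value below $\sigma$. Indeed, its longest high prefix either ends in a low block or is followed by a low arc with tail in a high block. In the first case the value is at most $\sigma$ and has a different level. In the second case Lemma 6.3 applies. In particular $R\le\sigma$.

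We claim that some low $Y\in\mathcal B$ has high $d(Y)$ and is reachable from $a$ in $G_j$.

- If $R<\sigma$, the route attaining $\sigma$ ends in a low block $Y$ of the ball. Then $d(Y)\geq\sigma$, so $d(Y)$ is high.
- If $R=\sigma$, then $R$ and all $d(Y)$ are high, so some block of the ball is low. It is reached by an optimal route in $F$, which is high, followed by pointers. Take the first low block on this way.

So every high $X\in\mathcal B$ violates $(T_j)$. Its states reach a low block in $G_j$, either directly along pointers or through $a$. By (C3) they lie in no closed class. This proves $(*)$ and (C3) for $Z$.

It remains to show that $X$ satisfies all $(T_j)$ iff it passes the test. The level requirements in the $(T_j)$ are exactly items 1 and 2. Given these, the $(T_j)$ say that for each $Y$ we have $w(Y)\precsim w(X)$ on their common domain. This holds if $w(X)$ is a prefix of $w^*$, by Lemma 6.2. Conversely, applying it to $w^*\ge w(X)$ shows that $w(X)$ is a prefix of $w^*$. ∎

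**Proof of Corollary 13.** A collapse at $a$ leaves the other roots intact, so the process is well defined. A block of level $0$ is low for every layer, so its candidates are its stable states.

At the end all pointers lead to $\bot$, and only a block of level $0$ can point to $\bot$. So a state in a block of positive level reaches, in $G_1$, a block of level $0$. By (C3) it is not $1$-stable. ∎

**Proof of Lemma 15.** The base case takes time $O(t(|\mathcal O|+|U|))$ with a binary heap. So assume that the outermost call is not a base case. Then every call satisfies $|\mathcal O|\le T/t^2$.

*Probing.* Budgets stay below $2k$, so $|P|\le6k$. They grow geometrically, so the searches for one offer cost $O(g|P|)$ in total, where $P$ is the last result.

If $P$ gets marked, at least $|P|/4$ of its vertices are new. Indeed, each previously marked vertex of $P$ has an unmarked predecessor in $P$. All marked vertices belong to $V(\mathcal O,b)$, and every tree in Step 2 has at least $k$ vertices.

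If $o$ is dropped, no path of value above $b$ from $o$ meets a marked vertex. So $P=V(\{o\},b)$, and the records are the exact values for $o$.

*Correctness.* We use induction on $T$. Let $v$ and $V$ refer to the kept offers, in the graph at the start of the call. We show that during Step 3 the set $U$ is a segment for these offers, with the right values.

Let $v'$ be the value function of the offers of $Q$ in $H-U$. Then $v'\le v$. Equality holds on $V\setminus U$: if $v(y)>b$, cut an optimal path at its last vertex in $U$, if any; otherwise $y$ is the head of a kept offer of value $b$.

The offers of $Q$ with undeleted heads that are not put in $\mathcal O'$ are at most $b'$. The values on $U'$ are at least $b'$. So the values returned on $U'$ equal $v'$, and they dominate $v'$ elsewhere. Concatenating optimal paths shows that $U\cup U'$ is a segment. If $Q$ becomes empty, then $U=V$. The loop ends because each iteration deletes a vertex or removes an offer.

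Now $v_{\mathcal O}$ is the maximum of $v$ and of the value functions of the dropped offers. The latter are recorded wherever they exceed $b$. So Step 4 returns exact values, all at least $\theta$, and every other vertex has value at most $\theta$. The path behind a record at least $\theta$ has records at least $\theta$ throughout, so it lies in $U$.

Finally, either $|U|\ge T$ or $U=V(\mathcal O,b)$. Also $|U|\le T+3T'+6k|\mathcal O|\le3T$.

*Time, apart from extractions.* Let $N$ be the size of the final result. Let $\Delta\le1+(\log_2T)/t$ be the number of recursion depths. Calls of equal depth return disjoint sets. We identify each offer but the initial one with the arc that generated it, so there are at most $3N+1$ offers.

A full call has $|\mathcal O|\le|U|/t^2$. So the full calls receive at most $\Delta N/t^2$ offers in total, and we can afford $O(t)$ for each.

A complete call deletes all its heads and marked vertices. Hence an offer enters at most one complete call per depth. Moreover, at most one complete call drops it or treats it in the base case, and this costs $O(t)$. In complete calls, marking costs $O(g)$ per returned vertex.

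Thus everything except the handling of extracted entries costs $O(tN+g\Delta N)$.

*Extractions.* We have $|Q|\le10T$, so $|Q|/M\le 2^{O(t)}$. By (D3), extracting, scanning, and reinserting an entry costs $O(t)$. Iterations whose recursive call is full extract at most $M\le|U'|/t^2$ entries each, hence at most $\Delta N/t^2$ in total.

Call the other extractions *successful*. By the end of the iteration, the best offer of a successfully extracted entry has a deleted head. So each arc is successfully extracted as a singleton at most once. Also, the groups of a full call undergo at most $|\mathcal O|$ successful extractions.

Now consider the groups of a complete call. Color each marked vertex by the iteration that deletes it, with one more color for Step 4. When a group is inserted, all its heads are undeleted. So a group with $q$ successful extractions has heads of at least $q$ colors.

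Along the list of Step 2, the color changes at most once per tree, plus twice per bichromatic forest arc. There are at most $|U|/k$ trees, and at least one if there is any group. So the groups undergo
$$O\big((|\mathcal O|+|U|)/k+\#\text{bichromatic forest arcs}\big)$$
successful extractions. An arc can be bichromatic only in the deepest call that returns both its ends.

Altogether there are $O(N+\Delta N/k)$ extractions, which cost $O(tN+g\Delta N)$. Since $g\le t$, the lemma follows. ∎

**Proof of Proposition 16.** We may assume that $n$ is large. Let $k_0:=\lceil\sqrt{\log\log n}\,\rceil$.

The *table* of a vertex lists the walks of at most $2k_0$ arcs from it in $H$. They are sorted by weight, and each is linked to its extensions. There are at most $3^{2k_0+1}\le\log_2n$ such walks, so a table is built in time $2^{O(k_0)}=O(\beta(n))$.

Dijkstra's algorithm from one offer, with budget at most $2k_0$, handles only these walks. Multiplying by the offer preserves their order. So the queue is a set of ranks that fits in one word, and its best element is read from a precomputed array of size $n$. Deleted vertices, sinks, and the bound are checked when a walk is extended. Given the table, such a search takes time $O(|U|)$.

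Lemma 15 with $g=1$ and $k=k_0$ gives searches in time $O(k_0|U|)$ for budgets up to $2\log n$. Apply Lemma 15 again, with $g=k_0$ and $k=\lceil\sqrt{\log n/k_0}\,\rceil$. Then $t=\Theta(\beta(n))$, and the time is $O(\beta(n)N)$ for a result of size $N$.

We build each table on first use and keep it until the outermost search ends. Tables are needed only for vertices returned by probes of the outer recursion, and for their out-neighbors. The probes of complete calls stay within the final result. Those of full calls return $O(k\Delta N/t^2)$ vertices, which is $O(N)$ because $k\le t$ and $\Delta=O(t)$. So $O(N)$ tables suffice. ∎

**Proof of Proposition 17.** Only $2n$ blocks ever exist, and each lies in at most one ball. So $\sum|\mathcal B|\le2n$. An arc dies at most once, so $\sum|F|\le m$. For each block we store its level, pointer, $\eta$, and candidates. The individual weights are not needed.

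*Item 1: heaps.* The top of each leftist heap stores its key. Every other node stores a *ratio* at most $1$, whose product with the key of its parent is its own key.

Such ratios exist. Within a block, $\kappa(e')\le\kappa(e)$ implies $\lambda(\kappa(e'))\le\lambda(\kappa(e))$ by Lemma 6.3, so $\kappa(e')\kappa(e)^{-1}$ will do. A subheap is rescaled by changing its top entry. Melding computes keys on the way down and updates ratios at $O(1)$ cost per link. Blocks and basins are maintained by (D2).

*The search graph.* The vertices of $H$ are the live arcs with tail in the basin. Exits are sinks. Any other $e$ leads to its children and to the top of the heap of the block of its head. Entering a node multiplies the value by the entry stored there. The graph is accessed on demand. The offer is the top of the heap of $\{a\}$ with its key, and $b=-\infty$.

A path of $H$ splits into descents in heaps, and the ends of these descents form a route of the same value. Conversely, a route gives such a path unless one of its descents passes through an exit. In that case the path up to the first exit is at least as good as the route. Hence the best exit has value $R$ in $H$, the arcs with $v(e)>R$ have value $v(e)$ in $H$, and every value in $H$ that is at least $R$ equals $v(e)$.

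A complete search contains an exit, so Step 1 ends. Its last result is a segment containing an exit. So it contains a best exit and all arcs with $v(e)>R$. The previous result contains no exit, so all its values are at least $R$. Both results contain optimal paths to their members. Therefore $F$ satisfies Definition 9. It is also closed under heap parents.

*Cost of the searches.* If the last budget is $T\ge2$, the previous search was full, so $|F|\ge T/2$. By Proposition 16, Step 1 costs $O((1+|F|)\beta(n))$. The total is $O((m+n)\beta(n))$.

*Cost of melding.* Each collapse enlarges one basin, so a round removes at least half of the roots. The basins processed within a round are disjoint. So if $N$ denotes the number of live arcs in the processed basin, then $\sum N=O((m+n)\log n)$.

Removing $F$ leaves $r\le2|F|+|\mathcal B|$ subheaps. By (D1), they are melded in time
$$O\big(r+r\log(N/r)\big)=O\big(r\log\log n+N/\log n\big).$$
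The total is $O((m+n)\log\log n)$. Building the initial heaps takes $O(m+n)$. The remaining work is $O(|F|+|\mathcal B|)$ per collapse.

*Item 2.* For each ordered pair of distinct blocks, counting $\{\bot\}$, store a best arc with its key. Arcs inside a block do not improve routes. Take for $F$ all non-exit arcs with $v(e)\ge R$; this set need not be listed.

Compute the basin in time $O(n)$. Run Dijkstra's algorithm on its blocks with arrays, and stop when the next value is below the best exit found. Each scanned block costs $O(n)$ and belongs to the ball. Rescaling and merging the rows and columns costs $O(n|\mathcal B|)$. The total is $O(n^2)$. ∎

**Proof of Theorem 3.** Discard loops, and keep only the cheapest of any parallel arcs. Shift all costs so that they are non-negative. Run Algorithm 1 without candidates, over the single group of the reals, with the given root as $\bot$ and no dummy arcs. A difference is represented by a pair of sums. Every collapse finds an exit, since every vertex reaches $\bot$.

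We write additively. Keys are non-negative, pointers have key $0$, and $d(Y)\le R$ is the length of a shortest route to $Y$. Such routes exist within $F$ and the pointers of the ball, and we store a tree of them. The new key of an arc $e$ with tail in $Y$ is $d(Y)+\kappa(e)-R$.

Consider the spanning trees of the blocks directed towards $\bot$, with the keys as costs. We claim that a collapse lowers the optimum by exactly $R$.

Take a tree after the collapse, whose arc $e$ out of $Z$ has its tail in $Y$. Add the stored route from $\{a\}$ to $Y$, and the pointers of the blocks of the ball that are off this route. This is a tree before the collapse, and it costs $R$ more.

Conversely, take a tree before the collapse. On its path from $\{a\}$ to $\bot$, let $e$ be the last arc with tail in the ball, say in $Y$. The earlier arcs of this path with tail in the ball cost at least $d(Y)$ in total. Indeed, either they form a route to $Y$, or they include a route that leaves the ball, whose length is at least $R$. Keep only $e$ and the arcs with tail outside the ball. This is a tree after the collapse, and it costs at least $R$ less.

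At the end the pointers form a tree of cost $0$. Expanding it as above therefore gives an optimal tree.

The expansion takes $O(n)$ time, as in [2]. Given a block and its outgoing arc, climb the merge history from the tail of the arc to the block. Expand every block on this chain, and recurse on the sub-blocks off the chain. Each block is handled once. ∎

**Proof of Observation 18.** If $p_\epsilon(x,y)=\epsilon/n$ for all $x\ne y$, every state is stable. Replacing any one $p(x,y)$ by $1/n$ gives $\mu_\epsilon(x)\le\epsilon$. Both perturbations satisfy Assumption 4, so no arc can be left unread. ∎

**Proof of Observation 19.** We may assume that $\theta\geq0$ and that all vertices are reachable from $s$. Give an arc of length $\alpha$ the map $c\epsilon^\alpha$, for a small constant $c$. Give every other vertex an arc of length $0$ to $s$. Add a state $z$, with arcs $(y,z)$ of length $0$ and $(z,s)$ of length $\theta$.

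Let $u(x):=\epsilon^{\operatorname{dist}(s,x)}$ and $u(z):=\epsilon^{\operatorname{dist}(s,y)-\theta}$. Lemma 7 applies: reach the tail of an arc by a shortest path from $s$, take the arc, and return directly to $s$. So $z$ is stable iff $\operatorname{dist}(s,y)\le\theta$. ∎

**Proof of Proposition 20.** Given a graph with edge set $E$ on $\{1,\dots,r\}$ and $1\le K\le|E|$, it is coNP-hard to decide whether all cuts have at most $K$ edges [11].

Choose maps $t_1,\dots,t_r$ such that $(t_1,\dots,t_r)$ takes a dense set of values in $(0,1]^r$ on every neighborhood of $0$. Monomials in the $t_i$ are then compared through their exponents. Let
$$\Phi:=\prod_{ij\in E}\frac{(t_i+t_j)^2}{t_it_j},\qquad \Psi:=\Big(\sum_it_i\Big)\Big(\sum_i\frac1{t_i}\Big).$$
With $s_i:=-\log t_i$ we have
$$\log\Phi=\sum_{ij\in E}|s_i-s_j|+O(1),\qquad\log\Psi=\max_i s_i-\min_i s_i+O(1).$$
The sum is the integral over $\theta$ of the size of the cut $\{i:s_i>\theta\}$. So $\Phi\precsim\Psi^K$ if all cuts have at most $K$ edges. Large multiples of the indicator of a cut give the converse.

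Let $P$ and $Q$ be sums of monomials. We link two states $x,x'$ as follows. For each monomial $f$ of $P$, add a state $z$ with $p(x,z)=cf$ and $p(z,x')=c$, for a small constant $c$. Do the same from $x'$ to $x$ with $Q$. Along a path of such links, stationarity gives $\mu(x')/\mu(x)=P/Q$, and each added state weighs at most as much as its predecessor.

From a central state build two arms of links. One realizes the factors of $\Phi$, and the other realizes $K$ copies of $\Psi$. This perturbation is irreducible and has polynomial size. All factors are at least $1$, so the heaviest state is the end of an arm. Hence the end of the second arm is stable iff $\Phi\precsim\Psi^K$. ∎
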